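# A Short Proof of the Capacity Bounds for Relaying with State Known Noncausally at the Relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the discrete memoryless relay channel whose state sequence is known in advance to the relay and to no other terminal. Zaidi, Kotagiri, Laneman and Vandendorpe obtained a lower bound on its capacity from decode-and-forward relaying and Gel'fand-Pinsker binning, together with an upper bound. We give short, self-contained proofs of both bounds, input constraints included. For the lower bound, the relay keeps a deterministic shortlist of auxiliary sequences and uses the one that comes first in a random order. The destination takes the first candidate in that order that passes a likelihood test. The proof needs no bins, covering lemma, Markov lemma or sampling lemma. The upper bound follows from two applications of the data-processing inequality.

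## I. Introduction

A source sends a message to a destination over a relay channel (RC) governed by an i.i.d. state. The relay sees the whole state sequence before transmission starts, and the other two terminals never see it. Following Zaidi, Kotagiri, Laneman and Vandendorpe [1], we call this the RC with informed relay. Our main aim is a simpler proof of their lower bound on its capacity [1, Theorem 1].

### A. Background

Gel'fand and Pinsker [2] found the capacity of a single-user channel with noncausal state at the encoder. Cover and El Gamal [3] introduced decode-and-forward (DF) relaying, and backward decoding is due to Willems [4]. In [1] these methods are combined by splitting the relay's codeword into a part that the source knows and a part adapted to the state. The proof there uses binning, strong typicality, a covering argument and the Markov lemma, and it lists nine families of error events. Khormuji, El Gamal and Skoglund [5] later studied state-dependent RCs through noisy network coding.

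Several general methods have since shortened proofs of this kind. They include the stochastic coders of Yassaee, Aref and Gohari [6] and the strong functional representation lemma of Li and El Gamal [7]. The shortest proof of Gel'fand-Pinsker achievability known to us uses the Poisson matching lemma of Li and Anantharam [8], which Liu and Li [9] extend to acyclic networks. We know of no published proof of [1, Theorem 1] by these methods, but they are the natural standard of comparison, and [8] is the closest to our argument.

### B. Motivation

Each of these approaches makes the selected auxiliary sequence imitate a prescribed distribution, in its empirical statistics or in its law. The imitation then has to be proved. Yet the relay only needs a sequence that works at least as well as a sample from that distribution. It knows the state, so it can compute how well each sequence works and keep the best ones.

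### C. Main Contributions

The two bounds and the splitting of the relay's codeword are due to [1]. Our contribution is to their proofs.

For the lower bound, we replace covering and sampling by two elementary facts.

1. A uniform choice among the $N$ best items is at least as good as any random choice that gives no item probability above $1/N$.
2. In a random order, a given one of $N+1$ items comes first with probability $1/(N+1)$.

The proof otherwise uses only the weak law of large numbers and the union bound, and it has three error events.

The ingredients have earlier sources. The first fact is the flat-source principle of Chor and Goldreich [10]. The second underlies Broder's MinHash [11]; see also [12]. Using one shared random ranking at both encoder and decoder is the idea of [8]. Judging a sequence by the conditional probability of a good event goes back to Wyner [13], and threshold decoding to Shannon [14]. To our knowledge, the use of a shortlist to reduce Gel'fand-Pinsker coding to an unweighted random order is new.

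For the upper bound, we compare the code with two auxiliary laws under which the destination learns nothing. This is the meta-converse method of [15]; a change of measure for the RC without state appears in [16]. We do not revisit the partial-DF extension or the Gaussian evaluations in [1].

### D. Outline and Notation

Section II defines the model. Section III states the two bounds and explains the arguments, and Section IV concludes. Complete proofs are in the Appendix.

All alphabets are finite and logarithms are binary. Boldface letters are sequences of length $n$, and $z^+=\max\{z,0\}$. A conditional distribution given an event of probability zero is taken to be an arbitrary fixed distribution.

## II. System Model and Definitions

The states $S_1,S_2,\dots$ are i.i.d. with law $Q_S$ and independent of the message $W$, which is uniform on $\{1,\dots,M\}$. The source and relay inputs are $X_1$ and $X_2$. The relay and destination outputs, $Y_2$ and $Y_3$, are produced by a memoryless channel $K(y_2,y_3|x_1,x_2,s)$.

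A code of length $n$ consists of deterministic maps

$$
x_1^n=\phi_1(w),\qquad x_{2,i}=\phi_{2,i}(y_2^{i-1},s^n),\qquad \hat w=\psi(y_3^n).
$$

For all values of their arguments, the encoders must satisfy

$$
\varphi_k^n(x_k^n):=\frac1n\sum_{i=1}^n\varphi_k(x_{k,i})\le\Gamma_k,\qquad k=1,2, \tag{1}
$$

where $\varphi_1,\varphi_2$ are nonnegative cost functions. We put $c_k=\min\varphi_k$, assume $\Gamma_k\ge c_k$, and call a fixed symbol of cost $c_k$ *idle*.

A rate $R$ is achievable if there are codes with $\lceil2^{nR}\rceil$ messages for which $P_e=\Pr[\psi(Y_3^n)\ne W]$ tends to zero. The capacity $C(\mathbf\Gamma)$, where $\mathbf\Gamma=(\Gamma_1,\Gamma_2)$, is the supremum of the achievable rates.

## III. The Discrete Memoryless RC with Informed Relay

### A. Lower Bound on Capacity

**Theorem 1 ([1, Theorem 1]).** *Let $\mathcal U_1,\mathcal U_2$ be any finite sets. For every distribution*

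$$
Q_S\,P_{U_1}P_{X_1|U_1}P_{U_2|U_1,S}P_{X_2|U_1,U_2,S}\,K \tag{2}
$$

*with $\mathbb E[\varphi_k(X_k)]\le\Gamma_k$, $k=1,2$, we have $C(\mathbf\Gamma)\ge\min\{I_2,I_3\}$, where*

$$
I_2=I(X_1;Y_2|S,U_1,X_2),\qquad I_3=I(X_1,U_1,U_2;Y_3)-I(U_2;S|U_1). \tag{3}
$$

**Remark 1.** In [1] the bound is maximized subject to $|\mathcal U_1|\le m+1$ and $|\mathcal U_2|\le m(m+1)$, where $m=|\mathcal S||\mathcal X_1||\mathcal X_2|$. The statement above allows all finite alphabets and therefore contains that one. Appendix C checks that the two maxima agree.

**Outline of Proof of Theorem 1.** Each block carries an old index $a$, known to source and relay, and a new index $b$, known to the source. The source sends $\mathbf x_1(a,b)$, superimposed on $\mathbf u_1(a)$. The relay decodes $b$ knowing $a$. The destination works backward and decodes $a$ knowing $b$.

All pairs $(a,\mathbf u_2)$ are placed in one random order. Given $\mathbf u_1(a)$ and the state, the relay shortlists the $N\approx2^{nH(U_2|U_1,S)}$ sequences $\mathbf u_2$ most likely to make the block succeed. It uses the earliest of them. The destination outputs the index of the earliest pair that passes a likelihood test.

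On average at most $N/n$ pairs with a wrong index pass the test. To cause an error, such a pair must precede the entire shortlist, which has probability $1/(N+1)$. The full proof is in Appendix A.

**Remark 2.** A proof along the lines of [8] would weight the ranking by exponential variables. It would then need a sampling identity, to show that $\mathbf U_2$ has exactly the prescribed law, and a matching inequality for the weighted rankings. Here the one-line inequality (A-5) makes exact sampling unnecessary, and matching reduces to symmetry. In exchange for its extra machinery, [8] handles general alphabets and gives second-order rates. Theorem 1 requires neither.

### B. Upper Bound on Capacity

**Theorem 2 ([1, Theorem 2]).** *The capacity satisfies*

$$
C(\mathbf\Gamma)\le\max\min\big\{I(X_1;Y_2,Y_3|S,X_2),\ I(X_1,X_2;Y_3|S)-I(X_1;S|Y_3)\big\}, \tag{4}
$$

*where the maximum is over distributions $Q_SP_{X_1}P_{X_2|X_1,S}K$ with $\mathbb E[\varphi_k(X_k)]\le\Gamma_k$, $k=1,2$.*

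Appendix B shows that each term in (4) is exactly a normalized divergence between the law of the code and a law under which $Y_3^n$ is independent of the message.

## IV. Conclusion

The lower bound of [1] can be proved without making the relay's auxiliary sequence follow any prescribed law. A shortlist of the best sequences and an unweighted random order achieve the same rate, with three error events. The upper bound of [1] comes from two divergence computations.

## Appendix

### A. Proof of Theorem 1

Fix a distribution (2) that meets the cost conditions. Let $p$ denote its $n$-fold product, as well as the marginals and conditionals of that product. We may assume $\min\{I_2,I_3\}>0$. Fix $0<R<\min\{I_2,I_3\}$, $0<\delta<I_3-R$ and an integer $B\ge1$. With $h=H(U_2|U_1,S)$, put

$$
M=\lceil2^{nR}\rceil,\qquad N=\lceil2^{n(h-\delta)}\rceil\le|\mathcal U_2|^n,\qquad \Gamma_k'=\Gamma_k+\frac{\Gamma_k-c_k}{B+1}.
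$$

**Tests.** Consider the conditions

$$
p(\mathbf x_1|\mathbf u_1,\mathbf s,\mathbf x_2,\mathbf y_2)\ge nM\,p(\mathbf x_1|\mathbf u_1), \tag{A-1}
$$

$$
N\,p(\mathbf u_1,\mathbf x_1,\mathbf u_2|\mathbf y_3)\ge nM\,p(\mathbf u_1,\mathbf x_1), \tag{A-2}
$$

$$
\varphi_k^n(\mathbf x_k)\le\Gamma_k',\qquad k=1,2, \tag{A-3}
$$

$$
N\,p(\mathbf u_2|\mathbf u_1,\mathbf s)\le1. \tag{A-4}
$$

Let $\eta_n$ be the probability under $p$ that at least one of them fails. The weak law of large numbers gives $\eta_n\to0$, as follows.

- In (A-1), the normalized logarithm of the ratio of the two probabilities tends to $I(X_1;S,X_2,Y_2|U_1)\ge I_2>R$.
- In (A-2), it tends to $H(U_1,X_1)-H(U_1,X_1,U_2|Y_3)$. Since $H(U_2|U_1,X_1)=H(U_2|U_1)$, this equals $I_3-h$, which exceeds $R-(h-\delta)$.
- In (A-3), either $\mathbb E[\varphi_k(X_k)]\le\Gamma_k<\Gamma'_k$, or $\Gamma_k=c_k$ and then $\varphi_k(X_k)=c_k$ almost surely.
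- In (A-4), either $N=1$, or $\frac1n\log N\to h-\delta$ while $-\frac1n\log p(\mathbf U_2|\mathbf U_1,\mathbf S)\to h$.

**Shortlists.** Fix $(\mathbf u_1,\mathbf s)$. For each $(\mathbf u_2,\mathbf x_2)$, consider the probability that (A-1)–(A-3) hold when $\mathbf X_1\sim p(\cdot|\mathbf u_1)$ and the outputs are produced by the channel. By (2), this is their conditional probability under $p$ given $(\mathbf u_1,\mathbf s,\mathbf u_2,\mathbf x_2)$.

The *score* $g(\mathbf u_2)$ is the maximum of this probability over $\mathbf x_2$, and $\mathbf x_2(\mathbf u_1,\mathbf s,\mathbf u_2)$ denotes a maximizer. The *shortlist* $\mathcal L=\mathcal L(\mathbf u_1,\mathbf s)$ consists of $N$ sequences $\mathbf u_2$ of highest score, with ties broken by a fixed rule.

Let $t\ge0$ be the lowest score in $\mathcal L$. Let $q(\mathbf u_2)$ equal $p(\mathbf u_2|\mathbf u_1,\mathbf s)$ when (A-4) holds, and zero otherwise. Since $q\le1/N$ and $\sum q\le1$,

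$$
\sum_{\mathbf u_2}q\,g\ \le\ t+\sum_{\mathbf u_2}q\,(g-t)^+\ \le\ t+\frac1N\sum_{\mathbf u_2\in\mathcal L}(g-t)\ =\ \frac1N\sum_{\mathbf u_2\in\mathcal L}g. \tag{A-5}
$$

The left side is at least the probability under $p$, given $(\mathbf u_1,\mathbf s)$, that all four conditions hold. Hence the right side, averaged over $(\mathbf U_1,\mathbf S)\sim p$, is at least $1-\eta_n$.

**Codebook generation.** For $a,b\in\{1,\dots,M\}$, draw the words $\mathbf u_1(a)\sim p(\mathbf u_1)$ independently. Given these, draw the words $\mathbf x_1(a,b)\sim p(\cdot|\mathbf u_1(a))$ independently. Independently of all the words, draw a uniformly random order on $\{1,\dots,M\}\times\mathcal U_2^n$.

**Encoding.** Consider one block with indices $(a,b)$ and state $\mathbf S$, and write $\mathbf U_1=\mathbf u_1(a)$. The source sends $\mathbf X_1=\mathbf x_1(a,b)$. The relay, which knows $a$, takes the $\mathbf U_2\in\mathcal L(\mathbf U_1,\mathbf S)$ for which $(a,\mathbf U_2)$ comes earliest. It sends $\mathbf X_2=\mathbf x_2(\mathbf U_1,\mathbf S,\mathbf U_2)$.

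**Decoding.** The relay outputs the least $b'$ such that $\mathbf x_1(a,b')$ satisfies (A-1) with $(\mathbf U_1,\mathbf S,\mathbf X_2,\mathbf Y_2)$. The destination, which knows $b$, finds the earliest pair $(a',\mathbf u_2')$ such that $(\mathbf u_1(a'),\mathbf x_1(a',b),\mathbf u_2',\mathbf Y_3)$ satisfies (A-2), and outputs $a'$. A decoder that finds nothing outputs 1.

**Analysis of Probability of Error.** Fix $(a,b)$ and let $\mathbf T=(\mathbf S,\mathbf U_1,\mathbf U_2,\mathbf X_1,\mathbf X_2,\mathbf Y_2,\mathbf Y_3)$. Both decoders are correct, and both inputs satisfy (A-3), unless one of the following events occurs.

- $E_1$: *$\mathbf T$ violates one of (A-1)–(A-3).* We have $(\mathbf U_1,\mathbf S)\sim p$. Given this pair, $\mathbf U_2$ is uniform on the shortlist and independent of $\mathbf X_1\sim p(\cdot|\mathbf U_1)$. So $1-\Pr(E_1)$ is the mean of the right side of (A-5), and $\Pr(E_1)\le\eta_n$.

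- $E_2$: *some $b'\ne b$ passes the relay's test.* Given $\mathbf T$, the word $\mathbf x_1(a,b')$ has law $p(\cdot|\mathbf U_1)$. Summing (A-1) over the sequences $\mathbf x_1$ that satisfy it shows that they have total probability at most $1/(nM)$ under this law. So $\Pr(E_2)\le1/n$.

- $E_3$: *some pair $(a',\mathbf u_2')$ with $a'\ne a$ passes the destination's test and precedes $(a,\mathbf U_2)$.* The order affects $\mathbf T$ only through the relative arrangement of the $N$ pairs in $\{a\}\times\mathcal L(\mathbf U_1,\mathbf S)$. Whatever that arrangement is, a fixed further pair is equally likely to occupy each of the $N+1$ positions relative to them. Given $\mathbf T$, it therefore precedes $(a,\mathbf U_2)$ with probability $1/(N+1)$. Given $\mathbf T$ and the order, $(\mathbf u_1(a'),\mathbf x_1(a',b))$ still has law $p$. The union bound gives

$$
\Pr(E_3|\mathbf T)\le\frac{M-1}{N+1}\sum_{\substack{(\mathbf u_1,\mathbf x_1,\mathbf u_2')\\ \text{satisfying (A-2) with }\mathbf Y_3}}p(\mathbf u_1,\mathbf x_1)\ \le\ \frac{M-1}{N+1}\cdot\frac{N}{nM}\ \le\ \frac1n .
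$$

Thus, for every $(a,b)$, the block fails with probability at most $\eta_n+2/n$, averaged over the codebook.

**Joining the blocks.** Let the message be $(w_1,\dots,w_B)\in\{1,\dots,M\}^B$, and set $w_0=w_{B+1}=1$. Block $i=1,\dots,B+1$ uses the same codebook with $(a,b)=(w_{i-1},w_i)$. The relay substitutes its estimate of $w_{i-1}$ from the preceding block, so its encoding is causal in $Y_2$. The destination decodes blocks $B+1,B,\dots,2$ in turn, substituting its estimate of $w_i$ in block $i$.

Any input word that violates (A-3) is replaced by idle symbols, and one idle block is appended. The total cost at node $k$ is then always at most

$$
n(B+1)\Gamma_k'+nc_k=n(B+2)\Gamma_k,
$$

so (1) holds exactly.

To account for error propagation, write each channel output as a function of the inputs, the state and an independent noise variable. Run a reference system with the same codebook, states and noise, in which the relay is told $w_{i-1}$, the destination is told $w_i$, and no word is replaced. By the union bound, none of its blocks fails, except with probability at most $(B+1)(\eta_n+2/n)$.

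When none fails, forward induction on $i$ shows that the actual system has the same inputs and outputs as the reference system. Backward induction then shows that the destination recovers the message.

This bound holds for each message, so for any chosen set of messages some fixed codebook attains it on average. Lengths not divisible by $B+2$ are filled with further idle symbols. Letting $n\to\infty$, every rate below $RB/(B+2)$ is achievable. Finally let $B\to\infty$ and $R\uparrow\min\{I_2,I_3\}$. ∎

### B. Proof of Theorem 2

Take a code of length $n$ with $M\ge2$ messages. Let $P$ be the average over $i$ of the laws of $(S_i,X_{1,i},X_{2,i},Y_{2,i},Y_{3,i})$. Each $X_{1,i}$ is a function of $W$ and hence independent of $S_i\sim Q_S$. Therefore $P$ has the form required in Theorem 2, and by (1) it meets the cost conditions. All mutual informations below refer to $P$.

Write $x_{1,i}=\phi_1(w)_i$ and $x_{2,i}=\phi_{2,i}(y_2^{i-1},s^n)$. The actual law of $(W,S^n,Y_2^n,Y_3^n)$ is

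$$
\mathbb P=\frac1M\prod_{i}Q_S(s_i)\,K(y_{2,i},y_{3,i}|x_{1,i},x_{2,i},s_i).
$$

Define

$$
\mathbb Q_1=\frac1M\prod_i Q_S(s_i)\,P(y_{2,i},y_{3,i}|s_i,x_{2,i}),
$$

$$
\mathbb Q_2=\frac1M\prod_i P(y_{3,i})\,P(s_i|x_{1,i},y_{3,i})\,P(y_{2,i}|s_i,x_{1,i},x_{2,i},y_{3,i}).
$$

Both are probability distributions. For $\mathbb Q_1$, draw $w$, then $s^n$, then the output pairs in time order. For $\mathbb Q_2$, draw $w$, then $y_3^n$, then $s^n$, then the $y_{2,i}$ in time order.

Under either law $Y_3^n$ is independent of $W$, so $\psi(Y_3^n)=W$ has probability $1/M$. Data processing, applied to the indicator of this event, gives

$$
(1-P_e)\log M-1\le D(\mathbb P\|\mathbb Q_k),\qquad k=1,2. \tag{B-1}
$$

Each log-likelihood ratio is a sum over $i$ of one fixed function of the $i$th symbols, finite on the support of $P$. Its mean is therefore $n$ times a mean under $P$:

$$
\frac1nD(\mathbb P\|\mathbb Q_1)=\mathbb E_P\log\frac{P(Y_2,Y_3|S,X_1,X_2)}{P(Y_2,Y_3|S,X_2)}=I(X_1;Y_2,Y_3|S,X_2),
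$$

$$
\frac1nD(\mathbb P\|\mathbb Q_2)=\mathbb E_P\log\frac{P(S)\,P(Y_3|S,X_1,X_2)}{P(Y_3)\,P(S|X_1,Y_3)}=I(S,X_1,X_2;Y_3)-I(S;X_1,Y_3).
$$

Cancelling $I(S;Y_3)$ from the last two terms leaves $I(X_1,X_2;Y_3|S)-I(X_1;S|Y_3)$. By (B-1), $\frac1n[(1-P_e)\log M-1]$ is at most the right side of (4). Letting $n\to\infty$ with $P_e\to0$ proves the theorem. ∎

### C. Alphabet Sizes

This standard argument is not used in either proof. The support lemma [17] concerns $d$ continuous real functions on a compact connected set of distributions. It states that any mixture of members of the set can be replaced by a mixture of at most $d$ members with the same $d$ averages.

Write $I_3=H(Y_3)-H(S)+F$, where $F=H(S|U_1,U_2)-H(Y_3|U_1,U_2,X_1)$. First apply the lemma to the mixture over $u_1$ of the laws $P_{X_1|u_1}P_{S,U_2,X_2|u_1}$ with $S$-marginal $Q_S$. Preserving $P_{S,X_1,X_2}$, $I_2$ and $F$ gives $|\mathcal U_1|\le m+1$.

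Then, for each $u_1$, apply it to the mixture over $u_2$ of the laws $P_{S,X_2|u_1,u_2}$. Preserving $P_{S,X_2|u_1}$ and the contribution of $u_1$ to $F$ gives $|\mathcal U_2|\le|\mathcal S||\mathcal X_2|\le m(m+1)$. Both steps preserve the form (2), the costs, $I_2$ and $I_3$.
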